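\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{subsection}

\newtheorem{propo}{Proposition}[section]
\newtheorem{corol}[propo]{Corollary}
\newtheorem{theor}[propo]{Theorem}
\newtheorem{lemma}[propo]{Lemma}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[Galois automorphisms and Hodge--Tate representations]{Automorphisms of local Galois groups and Hodge--Tate representations}
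\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the semisimple representations of the absolute Galois group of a $p$-adic field which remain Hodge--Tate under all automorphisms of this group. They are the sums of Tate twists of potentially unramified representations.
\end{abstract}

\maketitle

\section{Introduction}

The absolute Galois group $G$ of a finite extension $K$ of $\QQ_p$ has automorphisms which do not come from automorphisms of fields, see \cite{JW}, \cite{Gr}. The two kinds are told apart by $p$-adic Hodge theory: an automorphism of $G$ comes from a field automorphism if and only if it carries Hodge--Tate representations to Hodge--Tate representations, see \cite{Mo1}, \cite{Mo2}, \cite{Ho1}. Following Hoshi \cite{Ho2}, one calls a representation \emph{Aut-intrinsically Hodge--Tate} if its composition with every automorphism of $G$ is Hodge--Tate. Hoshi proved that reducible two-dimensional Hodge--Tate representations have this property and, for odd $p$, found an irreducible one which does not. This line of work was continued by Nishio \cite{Ni} and Kondo \cite{Ko1}, \cite{Ko2}. In \cite{Ko2}, almost all automorphisms of $G$ are shown to destroy the Hodge--Tate property of the Lubin--Tate representation, provided $K\ne\QQ_p$ is Galois over $\QQ_p$ and contains $\sqrt{-1}$ when $p=2$. These results leave open the problem of describing the Aut-intrinsically Hodge--Tate representations, even the irreducible ones.

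We solve this problem for semisimple representations, for all $p$ and all $K$. Say that a representation is \emph{of Tate type} if it is a direct sum of Tate twists of representations on which inertia acts through a finite quotient. Our main result (Theorem~\ref{main}) says that a semisimple representation is Aut-intrinsically Hodge--Tate exactly when it is of Tate type. Moreover, if the semisimplification of a Hodge--Tate representation is not of Tate type, then the automorphisms of $G$ keeping this representation Hodge--Tate form a set of Haar measure zero. As an application, the Tate module of an abelian variety over $K$ is Aut-intrinsically Hodge--Tate if and only if the variety has potentially ordinary reduction.

The proof needs many automorphisms of $G$. Instead of writing them down in a presentation of $G$, we build them layer by layer from Tate duality. The outcome (Theorem~\ref{orbit}) is that orbits of $\Aut(G)$ are open in a suitable sense. For instance, if the image of $\rho:G\to GL_n(\QQ_p)$ contains an open subgroup of $SL_n(\QQ_p)$, then all representations close to $\rho$ and having the same determinant are compositions of $\rho$ with automorphisms of $G$. We then show that Hodge--Tate weights vary along such an orbit. The openness of orbits also implies that every non-trivial automorphism of $K$ has infinitely many conjugates in $\Out(G)$. The non-normality of $\Aut(K)$ in $\Out(G)$ was previously obtained under restrictions on $K$, see \cite{HN}, \cite{Ni}, \cite{Ko1}.

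Our layer-by-layer construction is in the tradition of the uniqueness theorems for Demushkin groups and Demushkin formations \cite{La}, \cite{Wi}. The idea that an epimorphism is governed by the image of the fundamental class is familiar in topology, see \cite{DT}, \cite{SW}. The detection of cohomology classes by the period sequence of Section~\ref{periods} goes back to \cite{BK}, \cite{Fo}.

Sections~\ref{ext}--\ref{orbits} are group-theoretic and construct the automorphisms. Sections~\ref{variation} and~\ref{mainsec} deal with Hodge--Tate theory.

\section{Preliminaries}

We fix notation and state the known results used below.

\subsection{Galois groups}\label{galois}
Let $p$ be any prime and $K$ a finite extension of $\QQ_p$. Let $G=\operatorname{Gal}(\overline K/K)$, let $P\subset I\subset G$ be the wild inertia and inertia subgroups, and let $\chi:G\to\ZZ_p^\times$ be the cyclotomic character. The completion of $\overline K$ is denoted by $C$. All homomorphisms, actions and cochains are continuous. Set
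$$\Pi=G/(P\cap\Ker\chi)$$
and let $\pi:G\to\Pi$ be the projection.

The group $G$ is topologically finitely generated \cite[Theorem 7.4.1]{NSW}. Hence its surjective endomorphisms are bijective, and $\Aut(G)$ is a metrizable profinite group acting continuously on $G$. We denote the Haar measure of $\Aut(G)$ by $\vol$. Every $\alpha\in\Aut(G)$ preserves $I$ and $P$ and satisfies $\chi\alpha=\chi$, see \cite[Section 1]{Mo1}.

A \emph{representation} is a finite-dimensional $\QQ_p$-space $V$ with a homomorphism $\rho:G\to GL(V)$. For $\alpha\in\Aut(G)$, we write $V^\alpha$ for the space $V$ with the action $\rho\alpha$. The semisimplification of $V$ is denoted by $V^{ss}$.

\subsection{Duality}
Let $\mu$ be the $G$-module of all $p$-power roots of unity, written additively. For a finite $p$-primary $G$-module $M$, put $M^\vee=\Hom(M,\mu)$. By Tate's theorem \cite[Theorem 7.2.6]{NSW}, the cup product and the isomorphism $\inv:H^2(G,\mu)\to\QQ_p/\ZZ_p$ give perfect pairings of finite groups
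$$H^i(G,M)\times H^{2-i}(G,M^\vee)\to\QQ_p/\ZZ_p.$$
Likewise, for a representation $V$, the space $H^i(G,V)$ is dual to $H^{2-i}(G,V^*(1))$. If $\fL\subset V$ is a stable lattice, then $H^i(G,\fL)$ is a finitely generated $\ZZ_p$-module and $\QQ_p\otimes H^i(G,\fL)=H^i(G,V)$.

\subsection{Sen operators}\label{sen}
A representation $(V,\rho)$ has a \emph{Sen operator} $\Theta\in\End_C(C\otimes V)$, see \cite{Se2}. It commutes with the semilinear action of $G$, is functorial, is compatible with tensor products, and depends only on the restriction of $\rho$ to an open subgroup of $I$. It equals $1$ for $V=\QQ_p(1)$. Its characteristic polynomial is the \emph{Sen polynomial}, and its eigenvalues are the \emph{weights} of $V$. The representation is Hodge--Tate if and only if $\Theta$ is diagonalizable with integral eigenvalues. This property passes to subquotients. We use the following theorems of Sen \cite{Se1}, \cite{Se2}.

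(S1) We have $\Theta\in C\otimes\Lie\rho(I)$, and $\Theta=0$ if and only if $\rho(I)$ is finite.

(S2) If $V$ is Hodge--Tate, then $\rho(I)$ is open in the group of $\QQ_p$-points of its Zariski closure.

We also need Sen's theory in families, see \cite{Se3} and \cite[Proposition 4.1.2]{BC}. Let $A$ be either the Tate algebra $\QQ_p\langle t_1,\dots,t_r\rangle$ or the algebra of continuous $\QQ_p$-valued functions on a profinite set. Let $A^\circ$ be its unit ball.

(S3) For any homomorphism $\varrho:G\to GL_n(A^\circ)$, there are a finite extension $L/K$ and matrices $Q\in GL_n(C\widehat\otimes A)$ and $T\in\operatorname{Mat}_n(L\otimes A)$ such that
\begin{equation}\label{family}
\varrho(g)\,g(Q)=Q\exp(\log\chi(g)\,T)
\end{equation}
for all $g\in G_L=\operatorname{Gal}(\overline K/L)$. At each $\QQ_p$-point of $A$, the matrix $QTQ^{-1}$ specializes to the Sen operator of the specialization of $\varrho$.

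\subsection{Periods}\label{periods}
Fontaine's ring $B=B_{\rm cris}^+$ is a $\QQ_p$-algebra with an action of $G$, a Frobenius endomorphism $\Fr$, and an equivariant ring homomorphism $\theta:B\to C$. The ring $B^G$ is the maximal unramified subfield $K_0$ of $K$, and $\Fr$ preserves the valuation of $K_0$. The space $U=\{x\in B\mid\Fr(x)=px\}$ is a Banach representation of $G$ and fits into an exact sequence
\begin{equation}\label{fund}
0\longrightarrow\QQ_p(1)\longrightarrow U\stackrel{\theta}{\longrightarrow}C\longrightarrow0,
\end{equation}
see \cite[Section 1]{CF}.

\section{Extensions with simple kernel}\label{ext}

We study the cohomology of group extensions in degrees one and two.

\subsection{Simple modules}
By a \emph{simple module} we mean a finite simple $\FF_p[\Pi]$-module. If $M$ is simple, then so is $M^\vee$.

\begin{lemma}\label{vanish}
If $\Pi$ acts non-trivially on a simple module $M$, then $H^i(\Pi,M)=0$ for all $i$.
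\end{lemma}

\begin{proof}
The closed commutator subgroup $\Pi'$ of $\Pi$ embeds in $I/P$, so its order is prime to $p$. Therefore $H^i(\Pi,M)=H^i(\Pi/\Pi',M^{\Pi'})$. If $M^{\Pi'}=0$, we are done. Otherwise $M$ is a simple module over the abelian group $\Pi/\Pi'$. Pick an element $\gamma$ of this group acting non-trivially. Then $\gamma-1$ is an automorphism of the module $M$ which induces zero in cohomology.
\end{proof}

\begin{lemma}\label{kappa}
Let $M$ be a simple module acting trivially on $\mu$. Every $\Pi$-invariant class in $H^2(M,\mu)$ extends to a class $\kappa\in H^2(M\rtimes\Pi,\mu)$ whose restriction to $\Pi$ is zero.
\end{lemma}

\begin{proof}
If $\Pi$ acts trivially on $M^\vee$, then $M$ is cyclic, and $H^2(M,\mu)=0$ as $\mu$ is divisible. Otherwise consider the Hochschild--Serre spectral sequence of $M\rtimes\Pi$. The differential $d_2$ sends $H^2(M,\mu)^\Pi$ to $H^2(\Pi,M^\vee)$, which is zero by Lemma~\ref{vanish}. The differential $d_3$ takes values in the bottom row and vanishes because the extension splits. So the class extends. It remains to subtract from an extension the inflation of its restriction to $\Pi$.
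\end{proof}

\subsection{Classes vanishing on the kernel}
An \emph{augmented group} is a profinite group $\Gamma$ with an epimorphism $\Gamma\to\Pi$ whose kernel is a pro-$p$ group. Such a group acts on $\mu$ and on simple modules. A normal pro-$p$ subgroup acts trivially on any finite simple $\FF_p[\Gamma]$-module, so all these modules come from $\Pi$. A homomorphism $G\to\Gamma$ is \emph{admissible} if its composition with $\Gamma\to\Pi$ is $\pi$.

Until the end of this section, we fix an augmented group $\Gamma$ and an extension
\begin{equation}\label{extension}
1\to M\to\widetilde\Gamma\to\Gamma\to1
\end{equation}
in which $M$ is a simple module. The group $\widetilde\Gamma$ is again augmented. If $\psi:G\to\widetilde\Gamma$ is admissible and $c\in Z^1(G,M)$, then $c\psi:x\mapsto c(x)\psi(x)$ is an admissible homomorphism inducing the same map $G\to\Gamma$.

\begin{lemma}\label{twist}
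There is a homomorphism $r$ from the kernel of the restriction $H^2(\widetilde\Gamma,\mu)\to H^2(M,\mu)$ to $H^1(\Gamma,M^\vee)$ with the following properties. If $r(\xi)=0$, then $\xi$ is inflated from $\Gamma$. If $\psi:G\to\widetilde\Gamma$ is admissible and induces $\varphi:G\to\Gamma$, then for all $c\in Z^1(G,M)$,
\begin{equation}\label{twistf}
(c\psi)^*\xi=\psi^*\xi+\varphi^*r(\xi)\cup c.
\end{equation}
\end{lemma}

\begin{proof}
Let $E$ be the extension of $\widetilde\Gamma$ by $\mu$ determined by $\xi$. The preimage $\widehat M\subset E$ of $M$ is isomorphic to $\mu\times M$ as a group. It is an extension of the $\Gamma$-module $M$ by $\mu$, and we let $r(\xi)\in H^1(\Gamma,M^\vee)$ be the class of this extension. It depends additively on $\xi$.

Choose a homomorphic section $s:M\to\widehat M$. Extend it to a continuous section $s:\widetilde\Gamma\to E$ with $s(mg)=s(m)s(g)$ for $m\in M$ and $g\in\widetilde\Gamma$. Write $g\cdot m$ for the action on $M$. The class $r(\xi)$ is represented by the cocycle $\eta$ defined by
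$$s(g)s(m)s(g)^{-1}=\eta(g)(g\cdot m)\;s(g\cdot m).$$
Hence the factor set $f$ of $s$ satisfies
$$f(mg,m'g')=f(g,g')+\eta(g)(g\cdot m').$$
Substituting $g=\psi(x)$, $g'=\psi(y)$, $m=c(x)$, $m'=c(y)$, we get \eqref{twistf}. If $r(\xi)=0$, then $s$ can be chosen so that $\eta=0$, and $f$ factors through $\Gamma\times\Gamma$.
\end{proof}

\subsection{Non-split extensions}

\begin{lemma}\label{nonsplit}
Suppose that \eqref{extension} does not split. Then the inflation $H^1(\Gamma,M')\to H^1(\widetilde\Gamma,M')$ is bijective for every simple module $M'$, and every $\xi\in H^2(\widetilde\Gamma,\mu)$ restricts to zero on $M$.
\end{lemma}

\begin{proof}
Let $\varepsilon\in H^2(\Gamma,M)$ be the class of \eqref{extension}. Up to sign, the transgression $\Hom_\Gamma(M,M')\to H^2(\Gamma,M')$ carries $h$ to $h_*\varepsilon$. It is injective since $\varepsilon\ne0$ and each non-zero $h$ is an isomorphism. By the inflation-restriction sequence, the first claim holds and all cocycles $\widetilde\Gamma\to M'$ vanish on $M$.

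Let $E$ be the extension of $\widetilde\Gamma$ by $\mu$ determined by $\xi$. The preimage $\widehat M\subset E$ of $M$ is a central extension of $M$ by $\mu$ with class $\xi|_M$. Conjugation in $E$ gives an action $\sigma$ of $\widetilde\Gamma$ on $\widehat M$. The class $\xi|_M$ is invariant, so Lemma~\ref{kappa} applies to it. The extension determined by $\kappa$ contains $\widehat M$ and splits over $\Pi$. This gives an action of $\Pi$, and so a second action $\tau$ of $\widetilde\Gamma$, on $\widehat M$.

The actions $\sigma$ and $\tau$ agree on $\mu$ and on $M$. Thus $u(g)=\sigma(g)\tau(g)^{-1}$ is an automorphism of $\widehat M$ which is trivial on $\mu$ and $M$, that is, an element of $M^\vee$. The map $u:\widetilde\Gamma\to M^\vee$ is a cocycle. By the previous paragraphs, $u$ and $\tau$ are trivial on $M$, and then so is $\sigma$. Hence $\widehat M$ is abelian. As $\mu$ is divisible, $\xi|_M=0$.
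\end{proof}

\section{Matched epimorphisms}

We give a sufficient condition for two epimorphisms to differ by an automorphism of $G$.

\subsection{Definition}
Two admissible epimorphisms $\varphi,\varphi'$ from $G$ onto an augmented group $\Gamma$ are \emph{matched} if

(a) $\varphi^*=\varphi'^*:H^1(\Gamma,M)\to H^1(G,M)$ for every simple module $M$;

(b) $\varphi^*=\varphi'^*:H^2(\Gamma,\mu)\to H^2(G,\mu)$.

\subsection{Lifting}

\begin{lemma}\label{lift}
Let $\varphi,\varphi':G\to\Gamma$ be matched. Consider an extension \eqref{extension} and an epimorphism $\psi:G\to\widetilde\Gamma$ lifting $\varphi$. Then $\varphi'$ lifts to an epimorphism $\psi':G\to\widetilde\Gamma$ matched with $\psi$.
\end{lemma}

\begin{proof}
We separate the split and the non-split cases.

Case 1: $\widetilde\Gamma=M\rtimes\Gamma$. Then $\psi=c\varphi$ for some $c\in Z^1(G,M)$, and we set $\psi'=c\varphi'$. If $\psi'$ is not onto, then its image meets the simple module $M$ trivially, and $c=z\varphi'$ for a cocycle $z:\Gamma\to M$. By (a), we get $c=z_1\varphi$ for a cocycle $z_1$ cohomologous to $z$. This contradicts the surjectivity of $\psi$.

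For simple $M'$, the group $H^1(\widetilde\Gamma,M')$ is generated by the classes inflated from $\Gamma$ and the classes of the cocycles $(m,\gamma)\mapsto h(m)$ with $h\in\Hom_\Gamma(M,M')$. Both $\psi$ and $\psi'$ pull back such a cocycle to $hc$. So (a) holds for $\psi,\psi'$.

Let $\xi\in H^2(\widetilde\Gamma,\mu)$. The maps $\psi,\psi'$ have the same composition with $\widetilde\Gamma\to M\rtimes\Pi$. By Lemma~\ref{kappa}, in checking $\psi^*\xi=\psi'^*\xi$ we may therefore assume that $\xi|_M=0$. Then \eqref{twistf} gives
$$\psi^*\xi=\varphi^*(\xi|_\Gamma)+\varphi^*r(\xi)\cup c,\qquad
\psi'^*\xi=\varphi'^*(\xi|_\Gamma)+\varphi'^*r(\xi)\cup c.$$
These classes are equal by (a) and (b).

Case 2: the class $\varepsilon\in H^2(\Gamma,M)$ of the extension is non-zero. Since $\varphi$ lifts, $\varphi^*\varepsilon=0$. For any $h\in H^0(G,M^\vee)=\Hom_\Gamma(M,\mu)$, condition (b) gives
$$h_*\varphi'^*\varepsilon=\varphi'^*h_*\varepsilon=\varphi^*h_*\varepsilon=0.$$
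By duality $\varphi'^*\varepsilon=0$, so $\varphi'$ has a lift $\psi_0:G\to\widetilde\Gamma$. Every lift of $\varphi'$ is onto, as its image would otherwise split the extension. By Lemma~\ref{nonsplit}, every lift of $\varphi'$ satisfies (a) together with $\psi$, and $r$ is defined on all of $H^2(\widetilde\Gamma,\mu)$.

The homomorphism
$$D:H^2(\widetilde\Gamma,\mu)\to\QQ_p/\ZZ_p,\qquad D(\xi)=\inv(\psi^*\xi-\psi_0^*\xi)$$
vanishes on the classes inflated from $\Gamma$, by (b). So it factors through the image of $r$. Since $\varphi'$ is onto, $\varphi'^*$ embeds this image in $H^1(G,M^\vee)$. The group $\QQ_p/\ZZ_p$ being injective, duality provides $c\in Z^1(G,M)$ with
$$D(\xi)=\inv(\varphi'^*r(\xi)\cup c)\quad\text{for all }\xi.$$
By \eqref{twistf}, the lift $\psi'=c\psi_0$ satisfies $\psi'^*\xi=\psi^*\xi$ for all $\xi$.
\end{proof}

\subsection{Construction of automorphisms}

\begin{theor}\label{criterion}
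If $\varphi,\varphi':G\to\Gamma$ are matched, then $\varphi'=\varphi\alpha$ for some $\alpha\in\Aut(G)$.
\end{theor}

\begin{proof}
The kernel $J_0$ of $\varphi$ lies in $P$ and so is a pro-$p$ group. Intersect it with a decreasing countable basis of open normal subgroups of $G$ and refine the resulting series. We obtain a finite or infinite chain $J_0\supset J_1\supset\cdots$ of closed normal subgroups of $G$, with trivial intersection, in which each $J_i/J_{i+1}$ is a simple module. Identify $G/J_0$ with $\Gamma$ via $\varphi$. Starting from $\varphi'_0=\varphi'$, Lemma~\ref{lift} produces compatible epimorphisms $\varphi'_i:G\to G/J_i$ matched with the projections $G\to G/J_i$. Their limit is an epimorphism $\alpha:G\to G$ such that $\varphi\alpha=\varphi'$. It is bijective by Section~\ref{galois}.
\end{proof}

\section{Orbits of representations}\label{orbits}

We apply Theorem~\ref{criterion} to a semisimple representation $(V,\rho)$, fixed throughout this section.

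\subsection{Two vanishing results}\label{setting}
Set
$$N=\rho(P\cap\Ker\chi)\quad\text{and}\quad\fs=\Lie N\subset\End(V).$$
The group $N$ is a pro-$p$ Lie group, and $G$ acts on $\fs$ by conjugation. Since $I/P$ has order prime to $p$, the group $N$ has finite index in $\rho(I\cap\Ker\chi)$. Let $\Gamma$ be the image of
$$\varphi=(\pi,\rho):G\to\Pi\times GL(V).$$
This is an augmented group, and we identify the kernel of $\Gamma\to\Pi$ with $N$.

\begin{lemma}\label{finite}
The group $H^2(\Gamma,\mu)$ is finite, and $H^2(G,\fs)=0$.
\end{lemma}

\begin{proof}
Pick an unramified character $\nu:G\to1+p^2\ZZ_p$ with infinite image. Let $\Delta$ be the image of $\rho\oplus\chi\oplus\nu$. It is a compact $p$-adic Lie group and a quotient of $\Gamma$. The kernel of $\Gamma\to\Delta$ embeds in the subgroup of $\Pi$ killed by $\chi$ and $\nu$, so its order is prime to $p$. Hence $H^2(\Gamma,\mu)=H^2(\Delta,\mu)$.

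As $\Delta$ has a faithful semisimple representation, its Lie algebra is reductive. The differential of $\chi$ is non-zero, so it does not vanish on the centre of this Lie algebra. Exponentiating, we get $z\in\Delta$ such that $\chi(z)\ne1$ and the centralizer $\Delta'$ of $z$ is open in $\Delta$. The number $\chi(z)-1$ annihilates $H^2(\Delta',\mu)$. By the transfer, $H^2(\Delta,\mu)$ is annihilated by some $p^a$. It is then a quotient of $H^2(\Delta,\mu_{p^a})$, which is finite by \cite{Lz}.

The element $z$ acts trivially on $\fs$, and so it acts on $\fs^*(1)$ by the scalar $\chi(z)\ne1$. Thus $H^0(G,\fs^*(1))=0$, and $H^2(G,\fs)=0$ by duality.
\end{proof}

\subsection{Openness}

\begin{theor}\label{orbit}
There is an open subgroup $N_1$ of $N$ with the following property. If a homomorphism $\rho':G\to GL(V)$ satisfies $\rho'(g)\in N_1\rho(g)$ for all $g\in G$, then $\rho'=\rho\alpha$ for some $\alpha\in\Aut(G)$.
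\end{theor}

\begin{proof}
The open characteristic subgroups of $N$ form a basis of neighborhoods of~$1$, and the Frattini subgroup $\Phi(N)$ is one of them. By Lemma~\ref{finite}, there is such a subgroup $N_1\subset\Phi(N)$ for which all classes in $H^2(\Gamma,\mu)$ are inflated from $\Gamma/N_1$. A cocycle on $\Gamma$ with values in a simple module restricts to a homomorphism on $N$ and so vanishes on $\Phi(N)$. Therefore all such cocycles are inflated from $\Gamma/N_1$ as well.

The map $\varphi'=(\pi,\rho')$ is an admissible homomorphism $G\to\Gamma$ congruent to $\varphi$ modulo $N_1$. We have $(\varphi'(G)\cap N)\Phi(N)=N$, so that $N\subset\varphi'(G)$ and $\varphi'$ is onto. By the choice of $N_1$, the maps $\varphi,\varphi'$ are matched. Now apply Theorem~\ref{criterion}.
\end{proof}

If $\rho(G)$ contains an open subgroup of $SL(V)$, then so does $N$, because $\Pi$ is solvable. In this case the theorem applies to all $\rho'$ which are close to $\rho$ and have the same determinant.

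\subsection{Full families}\label{full}
Identify $V$ with $\QQ_p^n$ so that $\rho(G)\subset GL_n(\ZZ_p)$. A \emph{full family} through $\rho$ is a homomorphism $G\to GL_n(\ZZ_p\langle t_1,\dots,t_r\rangle)$, with specializations $\rho_t$ for $t\in\ZZ_p^r$, such that $\rho_0=\rho$ and the cocycles
$$c_i(g)=\frac{\partial\rho_t(g)}{\partial t_i}\Big|_{t=0}\,\rho(g)^{-1},\qquad i=1,\dots,r,$$
take values in $\fs$ and span $H^1(G,\fs)$. For $\beta\in\Aut(G)$, the representations $\rho$ and $\rho\beta$ determine the same $N$ and $\fs$. So if $(\rho_t)$ is a full family through $\rho$, then $(\rho_t\beta)$ is a full family through $\rho\beta$.

\begin{lemma}\label{exists}
There is a full family through $\rho$ such that each $\rho_t$ is equal to $\rho\alpha_t$ for some $\alpha_t\in\Aut(G)$.
\end{lemma}

\begin{proof}
Pick a $G$-stable lattice $\fL\subset\fs$. By Lemma~\ref{finite}, some $p^a$ annihilates $H^2(G,\fL)$. After multiplying $\fL$ by a power of $p$, we may assume that
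$$[\fL,\fL]\subset p^{a+1}\fL,\qquad\fL\subset p^2\operatorname{Mat}_n(\ZZ_p),\qquad\exp\fL\subset N_1.$$
Let $X*Y$ be the Campbell--Hausdorff series. The coefficients of its part of degree $j$ lie in $p^{-(j-1)}\ZZ_p$, see \cite[Chapter II, \S8]{Bo}. So for $j\ge2$ this part maps $\fL\times\fL$ to $p^a\fL$.

Choose $b_1,\dots,b_r\in Z^1(G,\fL)$ spanning $H^1(G,\fs)$. We construct a formal series $X=\sum_{|\mathbf i|\ge1}X_{\mathbf i}t^{\mathbf i}$, whose coefficients are continuous maps $G\to\fL$, with linear part $\sum_ib_it_i$ and such that
\begin{equation}\label{CH}
X(gh)=X(g)*(g\cdot X(h))\quad\text{for all }g,h\in G.
\end{equation}
Suppose that $k\ge2$ and that the terms of degree $<k$ have been chosen so that \eqref{CH} holds in degrees $<k$. For their sum, consider the coefficient of a monomial $t^{\mathbf i}$ of degree $k$ in the difference of the two sides of \eqref{CH}. It is a $2$-cocycle, by the associativity of $*$. It arises only from the non-linear part of $*$, so it takes values in $p^a\fL$. It is therefore the coboundary of a map $G\to\fL$, and this map, with the appropriate sign, serves as $X_{\mathbf i}$.

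Now substitute $pt$ for $t$. The series then converges in the Tate algebra, and $\rho_t(g)=\exp(X(g)(pt))\,\rho(g)$ is a full family with $c_i=pb_i$. Theorem~\ref{orbit} applies to each $\rho_t$.
\end{proof}

\subsection{Field automorphisms}
Local class field theory identifies the image of $I$ in the abelianization of $G$ with the unit group $O_K^\times$. So each $\alpha\in\Aut(G)$ acts on $O_K^\times$ and, via the logarithm, induces a $\QQ_p$-linear automorphism $\alpha_*$ of $K$. It depends only on the class of $\alpha$ in $\Out(G)$. The outer automorphism determined by $\sigma\in\Aut(K)$ induces $\sigma$ itself. Let $\Tr:K\to\QQ_p$ be the trace.

\begin{corol}
The maps $\alpha_*$ form an open subgroup of the stabilizer of $\Tr$ in $GL_{\QQ_p}(K)$. Every $\sigma\ne1$ in $\Aut(K)$ has infinitely many conjugates in $\Out(G)$.
\end{corol}

\begin{proof}
Take for $\rho$ a Lubin--Tate character $G\to O_K^\times$ acting on $V=K$. For $g\in I$, the norm of $\rho(g)$ is $\chi(g)$, and $\log\rho(\alpha g)=\alpha_*\log\rho(g)$. Hence $\fs=\Ker\Tr$ and $\Tr\alpha_*=\Tr$. If $u:K\to\Ker\Tr$ is a sufficiently small linear map, then Theorem~\ref{orbit} applies to the character $\rho\cdot\exp(u\log\rho)$. It gives $\alpha$ with $\alpha_*=1+u$, which proves the first claim.

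If $\sigma\in\Aut(K)$ has finitely many conjugates, then its centralizer in $\Out(G)$ is open. So $\sigma$ commutes with all small, and then with all, linear maps $K\to\Ker\Tr$. For $K\ne\QQ_p$, taking maps of rank one we see that $\sigma$ is a scalar. Thus $\sigma=1$.
\end{proof}

\section{Variation of weights}\label{variation}

We show that the weights are not constant in a full family. In this section $(V,\rho)$ is a semisimple Hodge--Tate representation which has $\QQ_p(1)$ as a direct summand and is not of Tate type. Its Sen operator is $\Theta$, and $\fs$ is as in Section~\ref{setting}.

\subsection{The trace form}

\begin{lemma}\label{traceform}
The form $\tr(XY)$ on $\fs$ is non-degenerate. There is a non-zero semisimple $\Theta_0\in C\otimes\fs$ such that $\tr(\Theta X)=\tr(\Theta_0X)$ for all $X\in\fs$.
\end{lemma}

\begin{proof}
Let $H$ be the Zariski closure of $\rho(I)$. It is reductive, since $V$ is semisimple under the normal subgroup $I$. By (S2), its Lie algebra is $\mathfrak h=\Lie\rho(I)$. The summand $\QQ_p(1)$ makes $\chi$ an algebraic character of $H$. Its kernel is a reductive group with Lie algebra $\fs$. In characteristic zero, the trace form is non-degenerate on the Lie algebra of a reductive subgroup of $GL(V)$. This gives the first claim.

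There is therefore a unique $h\in\mathfrak h$ orthogonal to $\fs$ with $d\chi(h)=1$. By uniqueness, $h$ commutes with $\rho(G)$. In particular $h$ is central in the Lie algebra of the reductive group $H$, and so is semisimple. By (S1) we have $\Theta\in C\otimes\mathfrak h$, and $d\chi(\Theta)=1$. So $\Theta_0=\Theta-h$ lies in $C\otimes\fs$. It is semisimple as a difference of commuting semisimple operators.

Suppose that $\Theta_0=0$. Then $V$ is the sum of the eigenspaces $V_i=\Ker(h-i)$ over $i\in\ZZ$. They are subrepresentations, and the Sen operator of $V_i(-i)$ is zero. By (S1), $V$ is of Tate type, contrary to our assumption.
\end{proof}

\subsection{An extension}
Since $\Theta$ commutes with $G$, the map
$$\lambda:\fs\to C,\qquad\lambda(X)=\tr(\Theta X)$$
is $G$-equivariant. Pulling back \eqref{fund} along $\lambda$, we obtain an extension of representations
\begin{equation}\label{W}
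0\to\QQ_p(1)\to W\to\fs\to0,\qquad W=\{(x,X)\in U\times\fs\mid\theta(x)=\lambda(X)\}.
\end{equation}

\begin{lemma}\label{nontrivial}
The class $e\in H^1(G,\fs^*(1))$ of \eqref{W} is non-zero.
\end{lemma}

\begin{proof}
A splitting is an equivariant map $\fs\to U$ lifting $\lambda$. By Lemma~\ref{traceform}, it has the form $X\mapsto\tr(YX)$ for a $G$-invariant element $Y\in U\otimes\fs\subset B\otimes\End(V)$ with $\theta(Y)=\Theta_0$. For $k\ge1$, the element $y=\tr(Y^k)$ lies in $B^G=K_0$ and satisfies $\Fr(y)=p^ky$. Comparing valuations, we get $y=0$. Hence $\tr(\Theta_0^k)=\theta(y)=0$ for all $k\ge1$, so $\Theta_0$ is nilpotent. This contradicts Lemma~\ref{traceform}.
\end{proof}

\subsection{The derivative}
Let $(\rho_t)$ be a full family through $\rho$, and apply (S3) to it. The series $F=\tr(T^2)\in L\otimes\QQ_p\langle t_1,\dots,t_r\rangle$ has as its value at $t\in\ZZ_p^r$ the sum of the squares of the weights of $\rho_t$.

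\begin{lemma}\label{derivative}
The series $F$ is not constant. Consequently, each level set of $F$ in $\ZZ_p^r$ has measure zero, and so does the set of $t$ for which $\rho_t$ is Hodge--Tate.
\end{lemma}

\begin{proof}
By Lemma~\ref{nontrivial} and duality, one of the cocycles $c=c_i$ of Section~\ref{full} satisfies $e\cup c\ne0$ in $H^2(G,\QQ_p(1))$. In what follows all series are evaluated at $t=0$, and a dot stands for the derivative with respect to $t_i$ at $t=0$. Thus $\Theta=QTQ^{-1}$.

Let $g\in G_L$. Put $\ell=\log\chi(g)$, $R=\exp(\ell T)$ and $Y=\dot QQ^{-1}$. Differentiate \eqref{family} and multiply the result on the right by the inverse of $\rho(g)g(Q)=QR$. This gives
$$c(g)+\rho(g)\,g(Y)\,\rho(g)^{-1}=Y+Q\dot RR^{-1}Q^{-1}.$$
Multiply by $\Theta$ and take traces. We have $\rho(g)g(\Theta)\rho(g)^{-1}=\Theta$ and, since $T$ commutes with $R$, also $\tr(T\dot RR^{-1})=\ell\tr(T\dot T)$. With $y=-\tr(\Theta Y)\in C$, we obtain
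$$\lambda(c(g))=g(y)-y+\tfrac12\dot F\log\chi(g)\quad\text{for all }g\in G_L.$$

Suppose that $\dot F=0$, and pick $x\in U$ with $\theta(x)=y$. Then $g\mapsto(g(x)-x,c(g))$ is a cocycle $G_L\to W$ lifting $c|_{G_L}$. The connecting homomorphism of \eqref{W} is, up to sign, the cup product with $e$. So $e\cup c$ restricts to zero on $G_L$. By the transfer $e\cup c=0$, a contradiction. Hence $\dot F\ne0$.

The zero set in $\ZZ_p^r$ of a non-zero convergent power series has measure zero. This gives the claim on level sets. If $\rho_t$ is Hodge--Tate, then $F(t)$ belongs to the countable set $\ZZ$, which gives the last claim.
\end{proof}

\section{Main theorem}\label{mainsec}

\subsection{Statement}
Recall that $V$ is of Tate type if $V=\bigoplus_{i\in\ZZ}V_i(i)$, where $I$ acts on each $V_i$ through a finite quotient.

\begin{theor}\label{main}
Let $K$ be any finite extension of $\QQ_p$, and let $V$ be a Hodge--Tate representation of its absolute Galois group $G$.

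{\rm(i)} If $V^{ss}$ is of Tate type, then $(V^{ss})^\alpha$ is Hodge--Tate and $V^\alpha$ has the same Sen polynomial as $V$ for all $\alpha\in\Aut(G)$.

{\rm(ii)} If $V^{ss}$ is not of Tate type, then the set of $\alpha\in\Aut(G)$ such that $V^\alpha$ is Hodge--Tate has Haar measure zero, and the representations $V^\alpha$ have uncountably many different Sen polynomials.

In particular, a semisimple representation is Aut-intrinsically Hodge--Tate if and only if it is of Tate type.
\end{theor}

Thus the irreducible Aut-intrinsically Hodge--Tate representations are the Tate twists of the irreducible representations with finite image of inertia. Part (ii) applies to the Lubin--Tate representation of every $K\ne\QQ_p$, and to every irreducible Hodge--Tate representation having two distinct weights.

\subsection{Proof of Theorem~\ref{main}}
An automorphism $\alpha$ preserves $I$ and $\chi$. So it carries $\bigoplus_iV_i(i)$ to $\bigoplus_iV_i^\alpha(i)$, and $I$ acts on each $V_i^\alpha$ through a finite quotient. Since $V^\alpha$ and $(V^{ss})^\alpha$ have the same Sen polynomial, (i) follows from (S1).

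We prove (ii). If $V^\alpha$ is Hodge--Tate, then so is $(V^{ss}\oplus\QQ_p(1))^\alpha$, and the Sen polynomials of these two representations determine each other. Replacing $V$ by $V^{ss}\oplus\QQ_p(1)$, we may assume that $(V,\rho)$ is as in Section~\ref{variation}. Let $\rho_t=\rho\alpha_t$ be the full family of Lemma~\ref{exists}. By Lemma~\ref{derivative}, the sum of the squares of the weights of $\rho\alpha_t$ takes uncountably many values. This proves the claim on Sen polynomials.

Consider the set
$$S=\{(t,\beta)\in\ZZ_p^r\times\Aut(G)\mid\rho_t\beta\text{ is Hodge--Tate}\}.$$
The representations $\rho_t\beta$ form a family over the algebra of continuous functions on $\ZZ_p^r\times\Aut(G)$. If $T$ is the matrix given by (S3) for this family, then $S$ is the union over $k\ge0$ of the zero sets of $\prod_{|i|\le k}(T-i)$. So $S$ is a Borel set, and so is
$$Z=\{\beta\in\Aut(G)\mid\rho\beta\text{ is Hodge--Tate}\}.$$
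We have to show that $\vol(Z)=0$.

Let $\beta\in Z$. The representation $\rho\beta$ is semisimple, Hodge--Tate, and has $\QQ_p(1)$ as a summand. It is not of Tate type, as otherwise $\rho=(\rho\beta)\beta^{-1}$ would be. Lemma~\ref{derivative}, applied to the full family $(\rho_t\beta)$, shows that $\{t\mid(t,\beta)\in S\}$ has measure zero. By Fubini's theorem, for almost all $t$ the set
$$\{\beta\in Z\mid(t,\beta)\in S\}=Z\cap\alpha_t^{-1}Z$$
has measure zero.

Choose a sequence of such points $t$ converging to $0$. As $\Aut(G)$ is compact and metrizable, we may assume that the corresponding $\alpha_t$ converge to some $\alpha\in\Aut(G)$. Then $\rho\alpha=\lim\rho_t=\rho$, and therefore $\alpha^{-1}Z=Z$. Translations act continuously on $L^1(\Aut(G))$, so
$$\vol(Z)=\vol(Z\cap\alpha^{-1}Z)=\lim\vol(Z\cap\alpha_t^{-1}Z)=0.$$
This proves (ii). The last assertion follows from (i) and (ii), since representations of Tate type are Hodge--Tate. \qed

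\subsection{Abelian varieties}
We begin with a sufficient condition which does not involve semisimplicity.

\begin{lemma}\label{ordinary}
Let $V$ be a Hodge--Tate representation with a filtration stable under an open subgroup of $G$. Suppose that each graded piece has a single weight, and that these weights are pairwise distinct. Then $V$ is Aut-intrinsically Hodge--Tate.
\end{lemma}

\begin{proof}
By (S1), an open subgroup $J$ of $I$ preserves the filtration and acts on the piece of weight $i$ by $\chi^i$. For $\alpha\in\Aut(G)$, the same is true of the action of $\alpha^{-1}(J)$ on $V^\alpha$. So the Sen operator of $V^\alpha$ preserves the filtration and acts on the graded pieces by distinct integers. It is therefore diagonalizable.
\end{proof}

Let $\mathcal A$ be an abelian variety over $K$. Its rational Tate module $V_p\mathcal A$ is Hodge--Tate with weights $0$ and $1$. Over a finite extension of $K$, this module has a filtration with successive quotients $\QQ_p(1)^k$, $V_p\mathcal B$, $\QQ_p^k$, where $k\ge0$ and $\mathcal B$ is an abelian variety with good reduction, see \cite[Expos\'e IX]{SGA}. We say that $\mathcal A$ has \emph{potentially ordinary reduction} if the reduction of $\mathcal B$ is ordinary.

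\begin{corol}
The representation $V_p\mathcal A$ is Aut-intrinsically Hodge--Tate if and only if $\mathcal A$ has potentially ordinary reduction. Otherwise $(V_p\mathcal A)^\alpha$ is not Hodge--Tate for almost all $\alpha\in\Aut(G)$.
\end{corol}

\begin{proof}
If the reduction of $\mathcal B$ is ordinary, then the connected-\'etale sequence gives a subspace of $V_p\mathcal B$ of weight $1$ with quotient of weight $0$. Its preimage in $V_p\mathcal A$ has the same property, and Lemma~\ref{ordinary} applies.

Suppose that $(V_p\mathcal A)^{ss}$ is of Tate type. Over a finite extension of $K$, each simple constituent of the crystalline representation $V_p\mathcal B$ is then unramified or the twist by $\chi$ of an unramified representation. So the Newton slopes of the reduction of $\mathcal B$ are $0$ and $1$, and this reduction is ordinary. Thus, in the non-ordinary case, Theorem~\ref{main}(ii) applies.
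\end{proof}

\subsection{Remark}
One case is not decided here: that of a non-semisimple Hodge--Tate representation $V$ whose semisimplification is of Tate type and which has no filtration as in Lemma~\ref{ordinary}. By Theorem~\ref{main}(i), all $V^\alpha$ then have the same weights as $V$. The only remaining question is whether their Sen operators are diagonalizable.

\end{document}
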